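\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Elementary extension on hyperconvex domains]{An elementary proof of an extension theorem on hyperconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be a smooth negative plurisubharmonic exhaustion of a bounded domain $\Omega\subset\mathbb{C}^n$. For $n\geq 3$, S. Lee and Y. Nagata showed by $L^2$ methods that holomorphic functions extend to $\Omega$ from every connected neighborhood of the support of $(i\partial\bar\partial\varphi)^{n-2}$. We give a short proof based on the second derivative test, Cauchy's estimates and one integration by parts. The proof works for the support of $(i\partial\bar\partial\varphi)^{n-1}$ and for all $n\geq 2$. This answers a question of Y. Tiba, and the exponent $n-1$ is optimal.
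\end{abstract}

\maketitle

\section{Introduction}

This article concerns a relative of the Hartogs extension theorem. In the classical theorem, a function is given outside a compact subset of a domain. Here it is given only near the set where the Levi form of an exhaustion function has large rank.

The motivation comes from the Shilov boundary. For a smoothly bounded pseudoconvex domain, this boundary lies in the closure of the set of strictly pseudoconvex points (see \cite{Basener}). If the domain is a regular sublevel set of a plurisubharmonic function $\varphi$, then $(\ddb\varphi)^{n-1}\neq 0$ at each such point. Thus the size of a holomorphic function is controlled by its values on the support $\Supp(\ddb\varphi)^{n-1}$.

Y. Tiba \cite{Tiba} asked whether a function which is holomorphic only near this support must extend to the whole domain. He proved the statement with the exponent $n-3$ for $n\geq 4$. S. Lee and Y. Nagata then raised the exponent by one.

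\begin{theorem}[{\cite[Theorem 1.2]{LN}}]\label{old}
Let $n\geq 3$, and let $\varphi$ be a smooth negative plurisubharmonic function on a bounded domain $\Omega\subset\mathbb{C}^n$, tending to $0$ at $\partial\Omega$. If a connected open set $V\subset\Omega$ contains $\Supp(\ddb\varphi)^{n-2}$, then every holomorphic function on $V$ extends holomorphically to $\Omega$.
\end{theorem}

Both papers solve a $\bar\partial$-equation in a complete K\"ahler metric. The proof in \cite{LN} rests on the $L^2$ existence theorem, Donnelly--Fefferman type estimates in two degrees, $L^2$ Serre duality, a volume estimate at the boundary and a boundary uniqueness theorem. Cohomological versions in dimension at least three were given later in \cite{Tiba2}.

We solve no $\bar\partial$-equation. Instead, we continue the function by its Taylor series through the sublevel sets of $\varphi-\epsilon|z|^2$. This needs only calculus, Cauchy's estimates and the identity theorem, and it reaches the exponent in Tiba's question.

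\begin{theorem}\label{main}
Let $n\geq 2$, and let $\varphi$ be a smooth negative plurisubharmonic function on a bounded domain $\Omega\subset\mathbb{C}^n$, tending to $0$ at $\partial\Omega$. If a connected open set $V\subset\Omega$ contains $\Supp(\ddb\varphi)^{n-1}$, then every holomorphic function on $V$ extends holomorphically to $\Omega$.
\end{theorem}

Theorem \ref{old} follows at once, because $\Supp(\ddb\varphi)^{n-1}\subset\Supp(\ddb\varphi)^{n-2}$. The proof also gives the following.

\begin{corollary}\label{conn}
For $\Omega$ and $\varphi$ as in Theorem \ref{main}, the set $\Supp(\ddb\varphi)^{n-1}$ is connected.
\end{corollary}

The exponent in Theorem \ref{main} cannot be raised to $n$. On the unit ball take $\varphi=\chi(\log|z|)$, where $\chi$ is smooth, convex, constant near $-\infty$, and $\chi(t)=t$ for $t\geq-1$. Then $(\ddb\varphi)^n$ is supported in $V=\{|z|<1/2\}$, but $1/(1-2z_1)$ does not extend from $V$ to the ball.

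The tools of the proof are classical. Continuation across successive level sets is the method of Andreotti and Grauert \cite{AG}. The closest arguments of this kind are those of Merker and Porten \cite{MP1,MP2}, who prove Hartogs theorems with analytic discs and keep the extension single-valued by studying critical points, as we do in Lemma \ref{local}. The use of Taylor series is due to Cartan and Thullen \cite{CT}. Lemma \ref{max} is a form of the above fact about Shilov boundaries, and related integral estimates appear in \cite{Tiba}. Lemma \ref{stokes} adapts the maximum principle on the support of a positive closed current (see \cite{BS} and \cite[\S 3.2]{Sibony}). The main point here is that this lemma forces the continuation to agree with the given function wherever it meets the support again. No result of these papers is assumed below.

\section{Preliminaries}

Let $\Omega$, $\varphi$ and $V$ be as in Theorem \ref{main}. After a dilation, $\Omega$ lies in the unit ball. Let $0\leq\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of $\ddb\varphi$ with respect to $\omega=\ddb|z|^2$, and put
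\[
T=(\ddb\varphi)^{n-1},\qquad R=\{z\in\Omega: T(z)\neq 0\}=\{\lambda_2>0\}.
\]
The form $T$ is closed and positive, $R$ is open, and $R\subset\Supp T\subset V$.

We fix $\epsilon>0$ until the last step of the proof. Define a function and three subsets of $\Omega$ by
\[
\rho=\varphi+\epsilon(1-|z|^2),\qquad \Omega_c=\{\rho<c\},\qquad K_c=\{\rho\leq c\},\qquad M=\{\lambda_1\geq\epsilon/n\}.
\]
The set $M$ is closed in $\Omega$ and contained in $R$. For $c<0$ the set $K_c$ is compact, since $\rho\geq\varphi$. Hence every open neighborhood of $K_c$ contains $\Omega_b$ for some $b\in(c,0)$.

The identity $\ddb\rho=\ddb\varphi-\epsilon\omega$ has three consequences.
\begin{itemize}
\item[(a)] If the Levi form of $\rho$ at $p$ is semipositive on a complex hyperplane, then $p\in R$.
\item[(b)] Every local minimum point of $\rho$ lies in $M$.
\item[(c)] Outside $M$ we have $\ddb\rho\wedge T\leq 0$, with strict inequality on $R\setminus M$.
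\end{itemize}
Indeed, $\lambda_2\geq\epsilon$ at the point in (a), and $\lambda_1\geq\epsilon$ at the point in (b). For (c), diagonalization gives $\ddb\varphi\wedge T=\lambda_1\cdots\lambda_n\,\omega^n$ and $\omega\wedge T\geq\frac1n\lambda_2\cdots\lambda_n\,\omega^n$, so that
\[
\ddb\rho\wedge T\leq(\lambda_1-\epsilon/n)\,\lambda_2\cdots\lambda_n\,\omega^n .
\]

\section{Maximum principle and connectedness for sublevel sets}

The first lemma will bound the Taylor coefficients of the continuation.

\begin{lemma}\label{max}
If $c\leq 0$ and $g$ is holomorphic on $\Omega_c$, then $\sup_{\Omega_c}|g|=\sup_{\Omega_c\cap R}|g|$.
\end{lemma}

\begin{proof}
Let $z\in\Omega_c$ with $g(z)\neq 0$, and choose $b$ with $\rho(z)<b<c$. For $t>0$, the function $(b-\rho)^t|g|$ has a positive maximum on $K_b$, attained at some $p\in\Omega_b$. Since $\log|g|$ is pluriharmonic near $p$, the second derivative test gives
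\[
0\leq-\ddb\log(b-\rho)=\frac{\ddb\rho}{b-\rho}+\frac{i\partial\rho\wedge\bar\partial\rho}{(b-\rho)^2}\qquad\text{at }p.
\]
So the Levi form of $\rho$ is semipositive on the kernel of $\partial\rho(p)$, and $p\in R$ by (a). Therefore
\[
(b-\rho(z))^t\,|g(z)|\leq\Big(b-\min_{K_b}\rho\Big)^t\sup_{\Omega_c\cap R}|g|.
\]
Now let $t\to 0$.
\end{proof}

The second lemma shows that agreement with the given function has to be checked only near $M$.

\begin{lemma}\label{stokes}
If $c<0$, then every connected component $W$ of $V\cap\Omega_c$ which meets $R$ also meets $M$.
\end{lemma}

\begin{proof}
We have $\overline W\subset K_c$. At a point of $\partial W$, either $\rho=c$, or the point is outside $V$ and $T$ vanishes near it. In both cases the form $(c-\rho)^2\,i\bar\partial\rho\wedge T$ vanishes there together with its first derivatives. Its restriction to $W$, extended by zero, is thus a $C^1$ form with compact support. By Stokes' theorem,
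\[
\int_W(c-\rho)^2\,\ddb\rho\wedge T=2\int_W(c-\rho)\,i\partial\rho\wedge\bar\partial\rho\wedge T\geq 0.
\]
If $W$ met $R$ but not $M$, the left-hand side would be negative by (c).
\end{proof}

The third lemma will make the continuation single-valued.

\begin{lemma}\label{local}
Every point $p\in K_c\setminus R$ has arbitrarily small open neighborhoods $P$ such that $P\cap\Omega_c$ is nonempty and connected.
\end{lemma}

\begin{proof}
This is clear unless $\rho(p)=c$ and $d\rho(p)=0$. In that case the real Hessian $Q$ of $\rho$ at $p$ has at least two negative eigenvalues. Otherwise $Q$ would be semipositive on a real hyperplane $H$, and the Levi form $\frac14(Q(v)+Q(iv))$ would be semipositive on $H\cap iH$, contrary to (a).

So there are real affine coordinates $(x,y)\in\mathbb{R}^2\times\mathbb{R}^{2n-2}$ centered at $p$ such that, near $p$, the function $\rho$ is strictly concave in $x$. In particular $\rho(x,0)<c$ for small $x\neq 0$. Choose a small $r>0$, and then $s>0$ so small that the connected set $A=\{r<|x|<2r,\ |y|<s\}$ lies in $\Omega_c$. Put $P=\{|x|<2r,\ |y|<s\}$. Starting at any point of $P\cap\Omega_c$, move parallel to the $x_1$-axis. By concavity, $\rho$ does not increase in one of the two directions, and in that direction we reach $A$ without leaving $P\cap\Omega_c$. Hence $P\cap\Omega_c$ is connected.
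\end{proof}

\section{Proof of the main Theorem \ref{main}}

Let $f$ be holomorphic on $V$. Call a number $c\leq 0$ \emph{admissible} if there is a holomorphic function $F$ on $\Omega_c$ with $F=f$ on $\Omega_c\cap R$. By Lemma \ref{max}, such an $F$ is unique.

\begin{proposition}\label{step}
If $c<0$ is admissible, then so is some $b\in(c,0)$.
\end{proposition}

\begin{proof}
Let $F$ be the corresponding function on $\Omega_c$. By Cauchy's estimates, there are $C,\delta>0$ such that $|\partial^\alpha f|\leq C\alpha!\,\delta^{-|\alpha|}$ on the compact set $K_c\cap\Supp T\subset V$, for all multi-indices $\alpha$. Since $F=f$ on the open set $\Omega_c\cap R$, Lemma \ref{max} gives the same bounds for $\partial^\alpha F$ on all of $\Omega_c$. So the Taylor series of $F$ at any point of $\Omega_c$ converges on the ball of radius $\delta$ about that point.

For each $p\in K_c$ we now find an open ball $B_p\subset\Omega$ centered at $p$ and a holomorphic function $F_p$ on $B_p$ such that
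\begin{equation}\label{agree}
F_p=F\ \text{ on } B_p\cap\Omega_c,\qquad F_p=f\ \text{ near each point of } B_p\cap M.
\end{equation}
If $p\in R$, take $B_p\subset R$ and $F_p=f$. If $p\notin R$, take $P\subset\Omega\setminus M$ as in Lemma \ref{local}, of diameter less than $\delta$. The Taylor series of $F$ at a point of $P\cap\Omega_c$ converges on $P$, and its sum $F_p$ equals $F$ on the connected set $P\cap\Omega_c$. Then any ball $B_p\subset P$ centered at $p$ will do.

Let $B_p'$ be the concentric ball of half the radius. Suppose that $B_p'$ meets $B_q'$, where the radius of $B_q$ is at most that of $B_p$. Then $q\in B_p\cap B_q$. If $q\in\overline{\Omega_c}$, then $F_p=F=F_q$ on the nonempty open set $B_p\cap B_q\cap\Omega_c$. If not, then $q$ is a local minimum point of $\rho$, so $q\in M$ by (b), and $F_p=f=F_q$ near $q$. In both cases $F_p=F_q$ on the convex set $B_p\cap B_q$.

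The functions $F_p|_{B_p'}$ therefore define one holomorphic function $\widetilde F$ on $\bigcup_{p\in K_c}B_p'$. This neighborhood of $K_c$ contains $\Omega_b$ for some $b\in(c,0)$. By \eqref{agree} and the identity theorem, $\widetilde F=f$ on every component of $V\cap\Omega_b$ which meets $M$. By Lemma \ref{stokes}, these components cover $\Omega_b\cap R$. Thus $b$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every sufficiently negative $c$ is admissible, because $\Omega_c$ is then empty. By uniqueness, the functions belonging to different admissible numbers extend one another. Hence the supremum of the admissible numbers is admissible, and by Proposition \ref{step} it is $0$.

For each $\epsilon>0$ we have thus obtained a holomorphic function on the set $\{\varphi+\epsilon(1-|z|^2)<0\}$ which equals $f$ at the points of $R$ in that set. As $\epsilon$ decreases to $0$, these sets increase to $\Omega$, and by uniqueness the functions again extend one another. They define a holomorphic function $F$ on $\Omega$ with
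\begin{equation}\label{final}
F=f\quad\text{on }R.
\end{equation}
For small $\epsilon$ the function $\rho$ takes negative values and so attains a minimum. By (b), the open set $R$ is nonempty. Since $V$ is connected, $F=f$ on $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conn}]
The connectedness of $V$ was not used to obtain \eqref{final}. If $\Supp T$ were disconnected, it would be covered by two disjoint open sets $V_0,V_1\subset\Omega$, each meeting $\Supp T$ and hence $R$. Take $V=V_0\cup V_1$ and $f=j$ on $V_j$. Then \eqref{final} contradicts the identity theorem on $\Omega$.
\end{proof}

\end{document}
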